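\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}

\title{Integer distance graphs with polynomial chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'asfai and Erd\H{o}s asked how large the chromatic number of the integer distance graph of a planar set can be if no three of its points are collinear and no four are concyclic. It was recently shown to be unbounded, and the best known lower bound for $n$ points, due to Tomon, is $(\log n)^{1/2-o(1)}$. We show that the true growth is polynomial, even if short cycles are forbidden. For every $g$, there is $c>0$ such that, for all large $n$, some such set of $n$ points has an integer distance graph with girth larger than $g$ and independence number at most $n^{1-c}$.
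\end{abstract}

\section{Introduction}

The \emph{integer distance graph} of a set $A\subseteq\R^2$ has vertex set $A$, with two points adjacent when their distance is an integer. We say that $A$ is in \emph{general position} if no three of its points lie on a line and no four lie on a circle. Anning and Erd\H{o}s~\cite{AE} showed in 1945 that there are arbitrarily large non-collinear sets whose integer distance graph is complete. In general position, however, the largest known clique has seven points~\cite{KK}, and Lang's conjecture implies that the size of such cliques is bounded~\cite{ABT}.

Andr\'asfai and Erd\H{o}s asked the corresponding question for the chromatic number (see~\cite[Problem 130]{Bloom}). A proof that it is unbounded, using the Hales--Jewett theorem, was recently announced by the Star Fleet project~\cite{SF}. Tomon~\cite{Tomon} then sampled from a planar grid to obtain $n$ points in general position whose integer distance graph has independence number $O(n\log\log n/\sqrt{\log n})$, and hence chromatic number at least $(\log n)^{1/2-o(1)}$.

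\medskip

{\bf Main Result.} We show that the largest possible chromatic number is $n^{\Theta(1)}$, and that this remains true for graphs of any fixed girth.

\begin{theorem}\label{main}
For every $g$, there is $c>0$ such that, for all sufficiently large $n$, there is a set of $n$ points of $\Z^2$ in general position whose integer distance graph has girth larger than $g$ and independence number at most $n^{1-c}$. In particular, its chromatic number is at least $n^c$.
\end{theorem}

The girth condition applies to the graph of all integer distances in the set, not merely to a subgraph. Our value of $c$ is very small, and we do not determine the optimal exponent.

\medskip

{\bf Rank-one differences.} The construction takes place in high dimension. Let $d=\binom{k+1}{2}$ and identify $\Z^d$ with the set of symmetric $k\times k$ integer matrices $x$, using the coordinates $x_{ij}$ with $i\le j$. The \emph{rank-one graph} on $\Z^d$ joins two matrices when their difference has rank one. Such a difference has the form $azz^{\top}$ with $a\in\Z$ and $z\in\Z^k$. For $w\in\Z[i]^k$, the map $x\mapsto w^{\top}xw$ sends it to the complex number $a(z\cdot w)^2$, whose modulus $|a||z\cdot w|^2$ is an integer.

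The rank-one graph is a union of cliques, one for each line in a direction $zz^{\top}$, so every fairly dense subset of a box spans many edges. Given such a property, one can count independent sets and then destroy the large ones by sampling vertices at random. This technique was used for Ramsey numbers in~\cite{MV,MaV,CMMV}, and related arguments appear in geometry in~\cite{BS,Tomon}. The obstacle here is that a box has far too many collinear triples for sampling to remove. We therefore first restrict to a thin convex shell, as in Behrend's construction~\cite{Beh}. This leaves at most two points of each clique. Our main technical result says that, for a well-chosen shell, dense subsets nevertheless span many edges. We write $e(X)$ for the number of edges of the rank-one graph inside $X$.

\begin{theorem}\label{shell}
Let $g\ge300$ be an integer and put $m=2g+1$, $k=m^2$ and $d=\binom{k+1}{2}$. There is a constant $C$ such that the following holds for every sufficiently large integer $K$, where $L=K^g$ and $M=K^m$. There is a set $P\subseteq[M]^d$ of size $\Theta(M^{d-7})$, with no three points collinear, such that every $X\subseteq P$ with $|X|\ge C|P|/K$ satisfies
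\[ e(X)\ge L^kM^{-8}|X|. \]
\end{theorem}

Throughout, implied constants may depend on $g$, and $K$ is sufficiently large in terms of $g$. We will often use that $M=KL^2$.

\section{Proof of Theorem~\ref{main}}

In this section, we deduce Theorem~\ref{main} from Theorem~\ref{shell}. For $x\in\Z^d$, let $q_x(w)=w^{\top}xw$ be the corresponding quadratic form. Call a set of four distinct points $x_0,x_1,x_2,x_3\in\Z^d$ \emph{degenerate} if the cross-ratio
\[ \frac{q_{x_0-x_2}\,q_{x_1-x_3}}{q_{x_0-x_3}\,q_{x_1-x_2}} \]
is a constant rational function. This does not depend on the order of the points. Our first lemma says that collinear triples and degenerate quadruples are the only obstacles to returning to the plane.

\begin{lemma}\label{embed}
Let $V\subseteq\Z^d$ be a finite set with no collinear triple and no degenerate quadruple. Then the rank-one graph on $V$ is isomorphic to the integer distance graph of a subset of $\Z^2$ in general position.
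\end{lemma}

\begin{proof}
We send $x\in V$ to $q_x(w)\in\Z[i]$ for a suitable $w\in\Z[i]^k$. Regard the real and imaginary parts of the coordinates of $w$ as $2k$ indeterminates. Over $\C$, we may equally use the coordinates of $w$ and $\bar w$ as independent indeterminates.

If $U$ and $W$ are non-proportional polynomials with real coefficients, then $U(w)W(\bar w)-U(\bar w)W(w)$ is a non-zero polynomial, and $U(w)/W(w)$ is non-real wherever it does not vanish. Three distinct complex numbers are collinear exactly when the ratio of two of their differences is real. Four are collinear or concyclic exactly when their cross-ratio is real. By our assumptions, there is therefore a non-zero polynomial outside whose zero set the images of the points of $V$ are distinct and in general position. Multiplying it by its conjugate, we may take it to have rational coefficients.

We saw above that rank-one differences give integer distances. Suppose that a difference $x$ of two points of $V$ has rank at least two. Then $q_x$ is squarefree over $\C$, and hence so is the squared distance $N_x=q_x(w)q_x(\bar w)$, which is a non-constant integer polynomial in our $2k$ indeterminates. Thus $Y^2-N_x$ is irreducible.

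Hilbert's irreducibility theorem (see~\cite[Chapter 9]{Lang}) says that finitely many irreducible polynomials in $\Q(T_1,\dots,T_s)[Y]$ remain irreducible over $\Q$ at some integer point, which may be chosen outside any given hypersurface. At such a point, none of the numbers $N_x$ is a square, as required.
\end{proof}

We next count the configurations that have to be removed. Put $D=M^{k/2}$. We use the fact that, for a positive integer $B$, a subspace of dimension $j$ contains at most $(2B)^j$ integer vectors $x$ with $|x|_\infty<B$, since it projects injectively onto some $j$ coordinates.

\begin{lemma}\label{bad}
Let $P\subseteq[M]^d$ have no three points collinear. Then each point of $P$ lies in at most $D^{j-2}M^{2j}$ cycles of length $j$ of the rank-one graph on $P$, and in at most $D^2M^8$ degenerate quadruples of $P$.
\end{lemma}

\begin{proof}
A rank-one difference $azz^{\top}$ has $|a|\le M$ and $|z|_\infty\le\sqrt M$, so all degrees are at most $DM^2$. If a non-zero matrix $x$ is a sum of two symmetric matrices of rank one, then its column space has dimension at most two and contains the column spaces of both summands. The summands therefore lie in a space of dimension at most three determined by $x$. Hence two distinct vertices have at most $M^4$ common neighbours, and each vertex lies in at most $(DM^2)^{j-2}M^4$ cycles of length $j$.

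Now let $x_0,\dots,x_3\in P$ be degenerate and put $q_j=q_{x_j-x_0}$. No two of $q_1,q_2,q_3$ are proportional, and
\[ q_1q_2-\lambda q_1q_3+(\lambda-1)q_2q_3=0 \]
for some rational $\lambda\ne0,1$. Thus $q_1$ divides $q_2q_3$ but divides neither factor. By unique factorization, $q_1=AB$, $q_2=AA'$ and $q_3=BB'$ for rational linear forms $A,B,A',B'$, and then
\[ AA'-\lambda BB'+(\lambda-1)A'B'=0. \]
So $B'$ divides $AA'$. It is not proportional to $A$, since $q_3$ is not proportional to $q_1$, and hence $B'=\mu A'$ for some $\mu\neq 0$. Dividing the last equation by $A'$ shows that $A'$ and $B'$ lie in the span of $A$ and $B$. Therefore, given $x_0$ and $x_1$, there are $O(M^6)$ choices for $x_2$ and $x_3$.

By Gauss's lemma, $x_1-x_0=(uv^{\top}+vu^{\top})/2$ for some non-zero $u,v\in\Z^k$. The squares of the entries of this matrix sum to at least $|u|^2|v|^2/2$, so $|u||v|=O(M)$. Summing over $j=|u|_\infty$, the number of choices for $x_1$ is at most $\sum_{j=1}^{O(M)}O(j^k(M/j)^k)=O(M^{k+1})$. The total is $O(D^2M^7)$.
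\end{proof}

The last ingredient is the following container lemma of Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS}, which rests on the method of Kleitman and Winston~\cite{KW}. We state it, and combine it with sampling, as in~\cite{CMMV}.

\begin{proposition}\label{count}
Let $G$ be a graph with $N$ vertices. Suppose that $r,Q\in\mathbb N$ and $\delta\in[0,1]$ satisfy $N\exp(-\delta r)\le Q$, and that every set $X$ of at least $Q$ vertices spans at least $\delta|X|^2/2$ edges. Then, for $t\ge r$, the graph $G$ has at most $\binom Nr\binom Q{t-r}$ independent sets of size $t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $g\ge300$. Let $P$ be given by Theorem~\ref{shell} and put
\[ N=|P|,\quad Q=\lceil CN/K\rceil,\quad \delta=\frac{L^k}{M^8N},\quad r=\lceil\delta^{-1}\ln N\rceil,\quad p=D^{-1+1/g},\quad t=\lceil12pQ\rceil. \]
The rank-one graph on $P$ satisfies the conditions of Proposition~\ref{count}. Since $L^k=D^{1-1/m}$, we have $pL^k=D^{1/g-1/m}\ge M^{m/2}$, and so $t\ge r\log_2N$. The number of independent sets of size $t$ is therefore at most $N^r(3Q/t)^t\le(6Q/t)^t$.

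Keep each point of $P$ independently with probability $p$. The expected number of independent sets of size $t$ that remain is at most $(6pQ/t)^t\le2^{-t}$. By Lemma~\ref{bad}, the expected number of degenerate quadruples and cycles of length at most $g$ that remain is at most
\[ pN\Big(p^3D^2M^8+\sum_{j=3}^gp^{j-1}D^{j-2}M^{2j}\Big)\le pN\big(D^{-1+3/g}M^8+gD^{-1/g}M^{2g}\big)=o(pN), \]
where we used that $k>4g^2$. Hence, with probability tending to one, deleting a point from each of them leaves a set $V$ of at least $pN/2$ points with no independent set of size $t$.

We have $pN=\Theta(K^B)$ and $t=O(K^{B-1})$ for a constant $B$ with $1<B\le md$. Given a large $n$, take the least $K$ for which $pN/2\ge n$ and apply Lemma~\ref{embed} to any $n$ points of $V$. The resulting graph has girth larger than $g$ and independence number $O(n^{1-1/B})$, so we may take $c=1/(2md)$.
\end{proof}

\section{Proof of Theorem~\ref{shell}}

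Our shell will be a thin level set of $\ell\cdot x+\kappa|x|^2$, where $\kappa$ is tiny and $\ell$ is a random direction. On the Fourier side, the cliques of the rank-one graph give a Fej\'er kernel with its constant term removed, whose negative values are smaller than its peak by a factor of about $K$. We will show that these negative values matter only on a small set of frequencies, and that a function on the shell cannot concentrate there. This use of positivity goes back to Kamae and Mend\`es France~\cite{KMF}, and the use of a restriction estimate to work inside a sparse set is in the spirit of Green~\cite{Green}.

Write $\T=\R/\Z$ and $\ee(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance from $t$ to the nearest integer. For a finitely supported $f:\Z^d\to\C$ and $\xi\in\T^d$, let $\hat f(\xi)=\sum_xf(x)\ee(\xi\cdot x)$, where $\xi\cdot x=\sum_{i\le j}\xi_{ij}x_{ij}$. Let $\gamma(t)=\exp(-\pi t^2)$, which is its own Fourier transform. We fix the parameters
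\[ R=M^4,\qquad \kappa=\frac1{100dM^6},\qquad \rho=\frac{K^{120}}M. \]
Finally, let $v=zz^{\top}$, where $z$ is uniformly distributed in $[L]^k$, and put
\[ \sigma(\xi)=\E_v\,\ee(\xi\cdot v),\qquad \Lambda=\{\xi\in\T^d:|\sigma(a\xi)|\ge R^{-2}\text{ for some }a\in[K]\}. \]

We first show that $\Lambda$ is small. We use Weyl differencing, in the manner of Birch~\cite{Birch}, together with Davenport's shrinking lemma~\cite[Lemma 12.6]{Dav}.

\begin{proposition}\label{shrink}
Let $A$ be a real symmetric $k\times k$ matrix and let $L\ge2$. For $0<Z\le1$, let $\nu(Z)$ be the number of $h\in\Z^k$ with $|h|_\infty<ZL$ and $\|(Ah)_i\|<Z/L$ for all $i$. Then $\nu(Z)\ge c_kZ^k\nu(1)$, where $c_k>0$ depends only on $k$.
\end{proposition}

\begin{lemma}\label{small}
If $\T^d$ is divided into $M^d$ cubes of side $1/M$, then $\Lambda$ meets at most $K^{5d}$ of them.
\end{lemma}

\begin{proof}
For $\xi\in[0,1)^d$, let $\Xi$ be the symmetric matrix with $\Xi_{ii}=2\xi_{ii}$ and $\Xi_{ij}=\xi_{ij}$ for $i<j$. Suppose that $|\sigma(a\xi)|\ge R^{-2}=K^{-16m}$, and define $\nu$ using $A=a\Xi$. Expanding the square and summing geometric series gives
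\[ |\sigma(a\xi)|^2\le L^{-2k}\sum_{|h|_\infty<L}\ \prod_{i=1}^k\min\big(L,\|(Ah)_i\|^{-1}\big). \]
Group the vectors $h$ according to their orthant and to which of the $L^k$ half-open cubes of side $1/L$ in $\T^k$ contains $Ah$. The difference of two vectors in one group is counted by $\nu(1)$, so each group has size at most $\nu(1)$. The sum is therefore $O(\nu(1)(L\log L)^k)$. Writing $u=16m$, Proposition~\ref{shrink} now gives
\[ \nu(K/L)=\Omega\big(K^{k-u}(\log L)^{-k}\big)>(2K)^{k-u-1}. \]
Hence there are linearly independent $h_1,\dots,h_{k-u}\in\Z^k$ with $|h_j|_\infty<K$ and $\|a(\Xi h_j)_i\|<K/L^2=K^2/M$ for all $i,j$. It follows that every point in the same cube as $\xi$ satisfies
\begin{equation}\label{near}
\|a(\Xi h_j)_i\|\le(2k+1)K^2/M\qquad\text{for all }i,j.
\end{equation}

There are $O(K^{k^2+1})=O(K^{2d})$ choices for $a$ and the $h_j$. For each choice, the expressions $a(\Xi h_j)_i$ are integer linear forms in $\xi$ whose common kernel in $\R^d$ has dimension $\binom{u+1}2\le u^2$. Thus some $d-u^2$ of them are linearly independent, and these are jointly uniform modulo one when $\xi$ is uniform. So the set defined by \eqref{near} has measure $O((K^2/M)^{d-u^2})$. The number of cubes meeting $\Lambda$ is therefore $O(K^{4d}M^{u^2})=O(K^{4d+256m^3})$, which suffices because $d>256m^3$.
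\end{proof}

We now choose the direction $\ell$. For $\alpha\in\R$ and $\beta\in\T^d$, let
\[ S(\alpha,\beta)=\sum_{x\in[M]^d}\ee(\alpha|x|^2+\beta\cdot x). \]

\begin{lemma}\label{direction}
There is $\ell\in[-1,1]^d$ with $|\ell|_\infty\ge1/2$ such that
\[ \theta:=R\,\E_v\,\gamma(R\,\ell\cdot v)\ge1/M \]
and, whenever $\alpha\in\R$, $\xi,\xi'\in\Lambda$ and $\rho\le|t|\le M^7$,
\begin{equation}\label{cancel}
|S(\alpha,t\ell+\xi-\xi')|\le K^{-7d}M^d.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\ell$ uniformly from $[-1,1]^d$. For fixed $v$, the variable $\ell\cdot v$ is symmetric, unimodal and at most $dL^2$ in absolute value. Hence $\psi(y)=\mathbb P(|\ell\cdot v|\le y)$ is concave for $y\ge0$, and
\[ \mathbb P\big(|\ell\cdot v|\le1/R\text{ and }|\ell|_\infty\ge1/2\big)=\psi(1/R)-2^{-d}\psi(2/R)\ge\frac{\psi(1/R)}2\ge\frac1{2dRL^2}. \]
The expectation of $\theta\cdot1_{|\ell|_\infty\ge1/2}$ is therefore $\Omega(L^{-2})$, which exceeds $2/M$. Since $\theta\le R$, the first two requirements hold with probability at least $1/(RM)=M^{-5}$. It remains to show that \eqref{cancel} fails with smaller probability.

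The sum $S(\alpha,\beta)$ is the product of the $d$ sums $s(\alpha,\beta_j)$, where $s(\alpha,b)=\sum_{y=1}^M\ee(\alpha y^2+by)$. If \eqref{cancel} fails, then at least $d/2$ of the factors have modulus at least $K^{-14}M$. Round $\alpha$ modulo one to a multiple of $M^{-3}$, and round $t$ to a multiple of $M^{-2}$ in the same range. Subdivide the cubes from Lemma~\ref{small} into cubes of side $K^{-15}/M$, and move each of $\xi$ and $\xi'$ to the centre of its cube. This changes each factor by $O(K^{-15}M)$, so the large factors still have modulus at least $K^{-14}M/2$. There are $O(M^{12}K^{40d})$ choices for the rounded parameters and the set of large factors.

Fix one such choice. By Parseval's identity, the set of $b\in\T$ with $|s(\alpha,b)|\ge K^{-14}M/2$ has measure at most $4K^{28}/M$. The coordinates of $t\ell$ are independent, and each has density at most $2/\rho$ modulo one. So each factor is large with probability at most $8K^{-92}$, independently of the others. Thus \eqref{cancel} fails with probability $O(M^{12}K^{40d-46d})=o(M^{-5})$.
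\end{proof}

Fix such an $\ell$. Since $S(0,0)=M^d$, it follows from \eqref{cancel} that
\begin{equation}\label{leave}
\xi+t\ell\notin\Lambda\qquad\text{whenever }\xi\in\Lambda\text{ and }\rho\le|t|\le M^7.
\end{equation}

Let $F(x)=\ell\cdot x+\kappa|x|^2$. As $|F|\le dM+1$ on $[M]^d$, the pigeonhole principle gives a real number $b$ and a set $P\subseteq[M]^d$ with
\[ |P|=\lfloor\kappa M^{d-1}/(3d)\rfloor=\Theta(M^{d-7})\qquad\text{and}\qquad F(P)\subseteq[b,b+\kappa). \]
If $x,y,z$ are distinct lattice points lying on a line in this order, then $F(y)$ is smaller than the value obtained by interpolating linearly between $F(x)$ and $F(z)$ by exactly $\kappa|x-y||y-z|\ge\kappa$. Hence no three points of $P$ are collinear. We also have
\begin{equation}\label{slab}
|\ell\cdot(x-y)|\le\kappa+\kappa dM^2\le\frac1{50R}\qquad\text{for all }x,y\in P.
\end{equation}

The next lemma is our restriction estimate, proved by the usual duality argument of Stein and Tomas. Let $\Lambda'=\{\xi+\tau\ell:\xi\in\Lambda,\ |\tau|\le\rho\}$. By Lemma~\ref{small}, this set has measure $O(\rho M\cdot K^{5d}M^{-d})$, which is at most $K^{6d}M^{-d}$.

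\begin{lemma}\label{restrict}
If $f$ is supported on $P$, then $\int_{\Lambda'}|\hat f|^2=O(\kappa\rho\|f\|_2^2)$.
\end{lemma}

\begin{proof}
Let $\phi=\hat f\cdot1_{\Lambda'}$ and $u(x)=\int\phi(\xi)\ee(-\xi\cdot x)\,d\xi$. Then $\|\phi\|_2^2=\sum_{x\in P}f(x)\overline{u(x)}$. By the Cauchy--Schwarz inequality, it suffices to prove that $\sum_{x\in P}|u(x)|^2=O(\kappa\rho\|\phi\|_2^2)$. We have
\[ \gamma(1)\sum_{x\in P}|u(x)|^2\le\sum_{x\in[M]^d}\gamma\Big(\frac{F(x)-b}\kappa\Big)|u(x)|^2=\int_\R\kappa\gamma(\kappa t)\ee(-tb)U(t)\,dt, \]
where
\[ U(t)=\sum_{x\in[M]^d}\ee(tF(x))|u(x)|^2=\iint\overline{\phi(\xi)}\phi(\xi')S(t\kappa,t\ell+\xi-\xi')\,d\xi\,d\xi'. \]
Parseval's identity gives $|U(t)|\le\|\phi\|_2^2$ for every $t$. The ranges $|t|\le3\rho$ and $|t|\ge K/\kappa$ therefore contribute $O((\kappa\rho+2^{-K})\|\phi\|_2^2)$.

For the remaining $t$ and any $\xi,\xi'\in\Lambda'$, we may write $t\ell+\xi-\xi'=t'\ell+\eta-\eta'$ with $\eta,\eta'\in\Lambda$ and $\rho\le|t'|\le M^7$. By \eqref{cancel} and the bound on the measure of $\Lambda'$,
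\[ |U(t)|\le K^{-7d}M^d\|\phi\|_1^2\le K^{-d}\|\phi\|_2^2. \]
Since $2^{-K}$ and $K^{-d}$ are both smaller than $\kappa\rho$, the lemma follows.
\end{proof}

We will count edges with weights. Put $\gamma_R(\tau)=\gamma(\tau/R)/R$ and, with all sums taken over the integers $a$ with $0<|a|<K$, define the real-valued functions
\begin{align*}
G(\xi)&=\sum_a|a|(K-|a|)\int_\R\sigma(a(\xi+\tau\ell))\,\gamma_R(\tau)\,d\tau,\\
H(\xi)&=\sum_a|a|(K-|a|)\int_\R\sigma(a(\xi+\tau\ell))\,\gamma(a\tau/R)\,d\tau.
\end{align*}
Evaluating the integrals gives
\begin{align}
G(\xi)&=\sum_a|a|(K-|a|)\,\E_v\,\gamma(aR\,\ell\cdot v)\,\ee(a\xi\cdot v),\label{G}\\
H(\xi)&=R\,\E_v\,\gamma(R\,\ell\cdot v)\Big(\Big|\sum_{j=1}^K\ee(j\xi\cdot v)\Big|^2-K\Big)\ge-K\theta.\label{H}
\end{align}
Thus $G$ counts edges, while $H$ has the positivity that comes from cliques. The following lemma transfers this positivity from $H$ to $G$.

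\begin{lemma}\label{compare}
If $\xi=\eta+\tau_0\ell$ with $\eta\in\Lambda$ and $|\tau_0|\le KR$, then
\[ G(\xi)=\gamma_R(\tau_0)H(\eta)+O(K^3R^{-2}). \]
If $\xi$ has no such representation, then $G(\xi)=O(K^3R^{-2})$.
\end{lemma}

\begin{proof}
In the second case, $|\sigma(a(\xi+\tau\ell))|<R^{-2}$ for all $|\tau|\le KR$, and the rest of each integral is $O(2^{-K})$. In the first case,
\[ G(\xi)-\gamma_R(\tau_0)H(\eta)=\sum_a|a|(K-|a|)\int_\R\sigma(a(\eta+\tau\ell))\,\Delta_a(\tau)\,d\tau, \]
where $\Delta_a(\tau)=\gamma_R(\tau-\tau_0)-\gamma_R(\tau_0)\gamma(a\tau/R)$. It suffices to show that each integral is $O(R^{-2})$. For $|\tau|\le\rho$, we have $\Delta_a(\tau)=O(K\rho R^{-2})=O(R^{-2})$, since $\gamma$ is even and Lipschitz. For $\rho\le|\tau|\le2KR$, the factor $\sigma$ has modulus less than $R^{-2}$ by \eqref{leave}, while $\int|\Delta_a|\le2$. The range $|\tau|\ge2KR$ contributes $O(2^{-K})$.
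\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}]
Let $f$ be the indicator function of $X\subseteq P$ and put $I=\int_{\T^d}G|\hat f|^2$. By \eqref{G}, $I$ counts the triples $(x,a,z)$ with $x\in X$ and $x+azz^{\top}\in X$, each with weight at most $K^2L^{-k}$. An ordered edge and the value of $|a|$ determine the triple, so
\begin{equation}\label{upper}
I\le2K^3L^{-k}e(X).
\end{equation}

We first bound the negative contribution to $I$. Let
\[ W(\xi)=\int_\R\gamma_R(\tau)1_{\Lambda'}(\xi-\tau\ell)\,d\tau. \]
Suppose that $\xi=\eta+\tau_0\ell$ as in Lemma~\ref{compare}. Whenever $|\tau-\tau_0|\le\rho$, we have $\xi-\tau\ell\in\Lambda'$ and $\gamma_R(\tau)\ge\gamma_R(\tau_0)/2$, so $W(\xi)\ge\rho\gamma_R(\tau_0)$. Lemma~\ref{compare} and \eqref{H} therefore give
\[ G(\xi)\ge-K\theta\rho^{-1}W(\xi)-O(K^3R^{-2})\qquad\text{for every }\xi\in\T^d. \]
Applying Lemma~\ref{restrict} to the functions $f(x)\ee(\tau\ell\cdot x)$ and averaging over $\tau$, we get $\int W|\hat f|^2=O(\kappa\rho|X|)$. Moreover, $\int|\hat f|^2=|X|$ and, since $\theta\ge1/M$, we have $K^3R^{-2}\le K\theta\kappa$. Hence the integral of $G|\hat f|^2$ over any measurable set is at least $-O(K\theta\kappa|X|)$.

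For the positive contribution, let $B$ be the cube $\{\beta:|\beta|_\infty\le1/(50dM)\}$ and consider
\[ T=\bigcup_{j=1}^{RM}\Big(B+\frac jM\ell\Big)\subseteq\T^d. \]
For $\beta\in B$, we always have $|\beta\cdot v|\le1/(50K)$. Thus $B\subseteq\Lambda$, and \eqref{H} gives $H\ge K^2\theta/2$ on $B$. By Lemma~\ref{compare} and the bound $\theta\ge1/M$, it follows that $G=\Omega(K^2\theta/R)$ on $T$. By \eqref{slab}, we also have $\|\xi\cdot(x-y)\|\le1/25$ for all $\xi\in T$ and $x,y\in X$, so $|\hat f|\ge|X|/2$ on $T$.

The cubes making up $T$ are disjoint. Indeed, suppose that $\beta+t\ell=\beta'$ in $\T^d$, where $\beta,\beta'\in B$ and $t=(j-j')/M$. Then $|t|<\rho$ by \eqref{leave}, so the equation also holds in $\R^d$. Since $|\ell|_\infty\ge1/2$, this forces $j=j'$. Therefore $T$ has measure $\Omega(RM^{1-d})$.

Combining the integrals over $T$ and its complement, we obtain
\[ I\ge K\theta|X|\big(c_1KM^{1-d}|X|-c_2\kappa\big) \]
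for some positive constants $c_1$ and $c_2$. Recall that $|P|=\Theta(\kappa M^{d-1})$. If $C$ is sufficiently large and $|X|\ge C|P|/K$, we therefore have $I\ge K\theta\kappa|X|$. By \eqref{upper},
\[ e(X)\ge\frac{\theta\kappa}{2K^2}L^k|X|\ge L^kM^{-8}|X|, \]
as required.
\end{proof}

\section{Concluding remarks}

$\bullet$ The proof gives $c=\Omega(g^{-5})$ in Theorem~\ref{main}, with an absolute implied constant that we have not tried to optimize. It would be interesting to find the correct exponent when there is no girth condition. If Lang's conjecture holds, then these graphs have bounded clique number~\cite{ABT}. The Erd\H{o}s--Szekeres bound on Ramsey numbers then shows that their chromatic number is $O(n^{1-c'})$ for some $c'>0$.

\bigskip

$\bullet$ By Tur\'an's theorem, the sets in Theorem~\ref{main} determine $\Omega(n^{1+c})$ pairs at integer distance. We do not know the largest possible number of such pairs among $n$ points in general position.

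\bigskip

$\bullet$ Our method says nothing about Erd\H{o}s's problem on cliques. Every triangle of the rank-one graph is collinear, so Lemma~\ref{embed} can only produce triangle-free graphs.

\begin{thebibliography}{99}

\bibitem{AE} N. H. Anning and P. Erd\H{o}s, Integral distances, \emph{Bull. Amer. Math. Soc.} 51 (1945), 598--600.

\bibitem{ABT} K. Ascher, L. Braune and A. Turchet, The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity, \emph{Bull. Lond. Math. Soc.} 52 (2020), 1053--1063.

\bibitem{BS} J. Balogh and J. Solymosi, On the number of points in general position in the plane, \emph{Discrete Anal.} (2018), Paper No. 16.

\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{Birch} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc. London Ser. A} 265 (1962), 245--263.

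\bibitem{Bloom} T. F. Bloom, Erd\H{o}s problems, \texttt{https://www.erdosproblems.com}.

\bibitem{CMMV} D. Conlon, S. Mattheus, D. Mubayi and J. Verstra\"ete, Ramsey numbers and the Zarankiewicz problem, \emph{Bull. Lond. Math. Soc.} 56 (2024), 2014--2023.

\bibitem{Dav} H. Davenport, \emph{Analytic Methods for Diophantine Equations and Diophantine Inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem{Green} B. Green, Roth's theorem in the primes, \emph{Ann. of Math.} 161 (2005), 1609--1636.

\bibitem{KMF} T. Kamae and M. Mend\`es France, Van der Corput's difference theorem, \emph{Israel J. Math.} 31 (1978), 335--342.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KLRS} Y. Kohayakawa, S. J. Lee, V. R\"odl and W. Samotij, The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers, \emph{Random Structures Algorithms} 46 (2015), 1--25.

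\bibitem{KK} T. Kreisel and S. Kurz, There are integral heptagons, no three points on a line, no four on a circle, \emph{Discrete Comput. Geom.} 39 (2008), 786--790.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{MaV} S. Mattheus and J. Verstra\"ete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A note on pseudorandom Ramsey graphs, \emph{J. Eur. Math. Soc.} 26 (2024), 153--161.

\bibitem{SF} Star Fleet project, Erd\H{o}s Problem \#130, \texttt{https://probxiv.com/problems/erdos-130}.

\bibitem{Tomon} I. Tomon, Geometric triangle-free graphs of large chromatic number, arXiv:2610.03517 (2026).

\end{thebibliography}

\end{document}
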